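\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbf R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Mo}{{\mathcal M}^{\circ}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Energy convexity of $n$-harmonic maps]{Energy convexity and uniqueness of $n$-harmonic maps on compact $n$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an $n$-dimensional manifold the $n$-energy $\int|\nabla u|^n$ is conformally invariant. For $n=2$, Colding and Minicozzi showed that it is strictly convex at critical points of small energy, so that these are determined by their boundary values. For $n\geq3$ the Euler--Lagrange system degenerates, and the known uniqueness theorems restrict the image of the map or the curvature of the target.

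We prove energy convexity and uniqueness for $n$-harmonic maps of small energy in every dimension $n\geq 3$, from any compact $n$-manifold with boundary into any closed manifold. It follows that $n$-harmonic replacement is well defined and continuous. Uniqueness also holds for $n$-Laplace systems of critical growth with a Lipschitz nonlinearity, including $H$-systems. The main tool is a Hardy inequality whose weight is a power of the gradient of the solution and whose constant does not depend on the solution.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\M,g)$ be an $n$-dimensional Riemannian manifold and let $\N\hookrightarrow\R^K$ be a smooth closed manifold. The simplest conformally invariant functional on maps $u:\M\to\N$ is the \emph{$n$-energy}
$$
E(u):=\int_\M|\nabla u|^n\,dv_g .
$$
Its critical points satisfy
\begin{equation}\label{EL}
-\Delta_nu:=-\dv\big(|\nabla u|^{n-2}\nabla u\big)=|\nabla u|^{n-2}A(u)(\nabla u,\nabla u),
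\end{equation}
where $A$ is the second fundamental form of $\N$. By an \emph{$n$-harmonic map} we mean a weak solution $u\in W^{1,n}(\M,\N)$ of \eqref{EL} which is $C^1$ in the interior $\Mo$. Nothing is required at the boundary. Minimizers of $E$ for given boundary values are $C^{1,\alpha}$ in $\Mo$ \cite{HL,Luc}, so they belong to this class. The same is true of all weak solutions that are continuous in $\Mo$, see \cite[Section 3]{HL} and \cite{Mar}. On Euclidean domains, and for spherical or homogeneous targets, these are all the weak solutions \cite{Strz,TW}. The regularity of weak solutions for other targets is a separate question, which we do not address.

The Dirichlet problem for \eqref{EL} can have several solutions. For instance, the two hemispheres of $\mathbf S^n$ have conformal parametrizations by the unit ball that agree on the boundary. In dimension two, T. Colding and W. Minicozzi proved that small energy rules this out in a quantitative way.

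\begin{thm}[{\cite[Theorem 3.1]{CM}}]\label{CMthm}
Let $B_1\subset\R^2$ be the unit disk. There is $\eps_0=\eps_0(\N)>0$ such that, if $u,v\in W^{1,2}(B_1,\N)$ have the same trace and $u$ is weakly harmonic with energy at most $\eps_0$, then
$$
\frac12\int_{B_1}|\nabla v-\nabla u|^2\leq\int_{B_1}|\nabla v|^2-\int_{B_1}|\nabla u|^2 .
$$
\end{thm}

This estimate underlies the min-max construction of minimal surfaces by harmonic replacement \cite{CM,LP,LSZ}; see \cite{LaL} for another proof. Analogues are known for surfaces of prescribed mean curvature \cite{Wen,CLZ}, for intrinsic biharmonic maps \cite{LL} and for conformal-harmonic maps on $4$-manifolds \cite{LZ}. Uniqueness of harmonic maps with small scaled energy in higher dimensions is due to Struwe \cite{Str} and Moser \cite{Mos}. In all of these problems the leading operator is linear.

For $n$-harmonic maps with $n\geq3$, min-max existence theorems were obtained recently by Di Matteo and Lamm \cite{DL} and by Martino, Mazowiecka and Schikorra \cite{MMS}. Much less is known about uniqueness. The closest result is that of Fardoun and Regbaoui \cite{FR}, who proved uniqueness for $p$-harmonic maps with values in a small geodesic ball, as J\"ager and Kaul \cite{JK} had done for $p=2$. For nonpositively curved targets see \cite{PV}. Small energy, however, does not restrict the image. If $c$ is a dense unit speed curve in $\N$ and $|x_0|=1$, the map $c(\log\log(T/|x-x_0|))$ on the unit ball has energy tending to zero as $T\to\infty$, while its boundary values have dense image. To our knowledge, it has remained open whether Theorem \ref{CMthm}, or just the uniqueness it implies, holds in any dimension $n\geq3$, even for minimizers from a ball into a round sphere.

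We settle this question in all dimensions. From now on $n\geq3$, and $(\M,g)$ is a smooth compact connected Riemannian $n$-manifold with nonempty smooth boundary. We write $\rho:=\dist(\cdot,\partial\M)$ and omit $dv_g$ from integrals.

\begin{thm}\label{convexity}
There exist $\eps_0=\eps_0(\M,\N)>0$ and $c=c(n)>0$ with the following property. If $u:\M\to\N$ is an $n$-harmonic map with $E(u)\leq\eps_0$, and $v\in W^{1,n}(\M,\N)$ is any map with the same trace, then
\begin{equation}\label{convineq}
c\int_\M\big(|\nabla u|+|\nabla v|\big)^{n-2}|\nabla v-\nabla u|^2\leq E(v)-E(u).
\end{equation}
In particular, $c\int_\M|\nabla v-\nabla u|^n\leq E(v)-E(u)$.
\end{thm}

\begin{rmk}
The energy of $v$ is not restricted. For $u$, the proof needs small energy only on each of the balls $B_{\rho(x)/2}(x)$. Both sides of \eqref{convineq} are conformally invariant, so a single $\eps_0(n,\N)$ serves for all round balls in $\R^n$ and in $\mathbf S^n$.
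\end{rmk}

Our strategy is that of L. Lin and J. Zhu \cite{LZ}, which appears earlier in \cite{Wang,LSZ,LL}. The right side of \eqref{EL} is normal to $\N$, and the normal part of $w=v-u$ is quadratic in $w$. So the only error term is $\int|\nabla u|^n|w|^2$, and one tries to absorb it by combining a small bound for $\rho|\nabla u|$ with a Hardy inequality. The obstacle for $n\geq3$ is that the quadratic term available for this is $\int|\nabla u|^{n-2}|\nabla w|^2$, whose weight may vanish. The classical Hardy inequality controls only $\int|\nabla u|^n|w|^n$, which has the wrong order in $w$. We therefore prove a Hardy inequality that carries the gradient of the solution as a weight.

\begin{thm}\label{hardy}
Let $q=\frac1{8n}$. There exist $\kappa,C>0$, depending only on $\M$, such that if $u\in C^1(\Mo,\R^K)$ satisfies
\begin{equation}\label{kappa}
|\Delta_nu|\leq\frac{\kappa}{\rho}\,|\nabla u|^{n-1}\quad\text{in }\Mo,
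\end{equation}
then every Lipschitz function $w$ with compact support in $\Mo$ satisfies
$$
\int_\M|\nabla u|^{n-2+q}\rho^{q}\,\frac{|w|^2}{\rho^2}\leq C\int_\M|\nabla u|^{n-2+q}\rho^{q}\,|\nabla w|^2 .
$$
\end{thm}

An inequality such as \eqref{kappa} always means that the distribution $\Delta_nu$ is a function obeying the bound almost everywhere. Some hypothesis on $u$ is necessary, as one sees by taking $\nabla u$ compactly supported and $w=1$ on its support. Damascelli and Sciunzi \cite{DS} obtained Poincar\'e inequalities with weight $|\nabla u|^{p-2}$ for scalar equations $-\Delta_pu=f(u)$ with $f$ positive, using the integrability of negative powers of $|\nabla u|$. Our proof uses no information on the critical set of $u$. As in \cite{Mit,DD,LZ}, it starts from a vector field with positive divergence; ours is built from second derivatives of $u$.

Together with $\eps$-regularity, Theorem \ref{hardy} gives the estimate that we need.

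\begin{thm}\label{poincare}
For every $\Lambda\geq1$ there is $\eps_1=\eps_1(\M,\Lambda)>0$ such that the following holds with $C=C(\M)$. If $u\in W^{1,n}(\M,\R^K)\cap C^1(\Mo)$ satisfies $|\Delta_nu|\leq\Lambda|\nabla u|^n$ and $E(u)\leq\eps_1$, then
\begin{equation}\label{poinc}
\int_\M|\nabla u|^n|w|^2\leq C\,E(u)^{2/n}\int_\M|\nabla u|^{n-2}|\nabla w|^2
\end{equation}
for all $w\in W^{1,n}_0(\M,\R^K)$.
\end{thm}

Uniqueness follows at once from Theorem \ref{convexity}.

\begin{cor}\label{unique}
An $n$-harmonic map $u:\M\to\N$ with $E(u)\leq\eps_0$ is the only minimizer of $E$ for its boundary values. Hence two $n$-harmonic maps with the same trace and with energies at most $\eps_0$ coincide.
\end{cor}

In fact uniqueness needs no variational structure. Let $f(x,y,p)\in\R^K$ be defined for $x\in\M$, $y\in\R^K$ and $p\in T_x^*\M\otimes\R^K$. Assume that $f$ is measurable and that
\begin{equation}\label{structure}
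\begin{aligned}
|f(x,y,p)|&\leq\Lambda|p|^n,\\
|f(x,y,p)-f(x,y',p')|&\leq\Lambda(|p|+|p'|)^n|y-y'|+\Lambda(|p|+|p'|)^{n-1}|p-p'| .
\end{aligned}
\end{equation}

\begin{thm}\label{systems}
There is $\eps_2=\eps_2(\M,\Lambda)>0$ such that any two weak solutions $u,v\in W^{1,n}(\M,\R^K)\cap C^1(\Mo)$ of $-\Delta_nu=f(x,u,\nabla u)$ with the same trace and with $E(u),E(v)\leq\eps_2$ coincide.
\end{thm}

This covers the higher dimensional $H$-systems $-\Delta_nu=H(u)\,\partial_1u\times\dots\times\partial_nu$ of \cite{MY,DG} with $H$ bounded and Lipschitz. It thus extends the two-dimensional uniqueness theorems of Wente \cite{Wen} and of Cheng, Lin and Zhou \cite[Theorem 1.1]{CLZ} to all dimensions. Interior regularity cannot be dropped from Theorem \ref{systems}. On the unit ball, $\log\log(T/|x|)$ solves $-\Delta_nu=(n-1)|\nabla u|^n$, is constant on the boundary, and has small energy when $T$ is large.

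Finally, we obtain the $n$-dimensional version of the replacement operator of \cite{CM}.

\begin{thm}\label{replacement}
Let $\eps_0=\eps_0(\M,\N)$ be small enough, and put $\mathcal A=\{v\in W^{1,n}(\M,\N):E(v)\leq\eps_0\}$. For each $v\in\mathcal A$ there is exactly one $n$-harmonic map $\mathcal H(v)\in\mathcal A$ with the trace of $v$. The operator $\mathcal H:\mathcal A\to\mathcal A$ is continuous in the $W^{1,n}$ norm. It also maps $\mathcal A\cap C^0(\M,\N)$ to itself, continuously in the $C^0\cap W^{1,n}$ norm.
\end{thm}

\section{Preliminary}\label{prelim}

Here we set up notation, state a Bochner inequality and deduce $\eps$-regularity from it. In this section and the next, $C$ denotes constants that depend only on $\M$. Fix $\theta\in(0,\frac14]$ so small that every ball $B_r(x)$ with $r\leq\theta\rho(x)$ is a normal coordinate ball on which $g$ is within a factor $2$ of the Euclidean metric.

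We use two standard facts about Sobolev functions on an open set.
\begin{itemize}
\item[(P)] If $Y\in L^2_{loc}$ is a vector field with $\dv Y\in L^1_{loc}$ and $\phi\in W^{1,2}_{loc}\cap L^\infty_{loc}$, then $\dv(\phi Y)=\phi\dv Y+Y\cdot\nabla\phi$. This follows by mollifying $\phi$.
\item[(T)] Let $F\geq0$ be continuous and $1\le p<\infty$. If $F\in W^{1,p}_{loc}(\{F>0\})$ and $\nabla F\in L^p(\{F>0\})$, then $F\in W^{1,p}_{loc}$ and $\nabla F=0$ a.e.\ on $\{F=0\}$. This follows by letting $\delta\to0$ in $(F-\delta)_+$.
\end{itemize}

Throughout the section, $u\in C^1(\Mo,\R^K)$ and $G:=|\nabla u|$ satisfy
\begin{equation}\label{tau}
\Delta_nu=G^{n-1}\tau\quad\text{weakly, with }\tau\in L^\infty_{loc}(\Mo,\R^K).
\end{equation}
We set $\tau=0$ where $G=0$. On the open set $\Omega:=\{G>0\}$ we have $u\in W^{2,2}_{loc}$, see Appendix \ref{app}. There we define, in a local orthonormal frame,
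\begin{equation}\label{defs}
\begin{gathered}
\gamma:=\nabla\log G,\qquad S_{ij}:=\frac{\langle\nabla_iu,\nabla_ju\rangle}{G^2},\qquad t_i:=\frac{\langle\tau,\nabla_iu\rangle}{G},\\
L:=I+(n-2)S,\qquad \xi:=(I-S)\gamma .
\end{gathered}
\end{equation}
The symmetric tensor $S$ is nonnegative and has trace one. Hence $0\leq S\leq I$ and $I\leq L\leq(n-1)I$. Also $|t|\leq|\tau|$.

\begin{lem}\label{bochner}
The following distributional divergences belong to $L^1_{loc}(\Omega)$, and
\begin{align}
\dv\big(G^{n-2}(L\gamma-t)\big)&\geq G^{n-2}\big((n-2)|\xi|^2-(n-2)|\tau||\gamma|-|\tau|^2-C\big),\label{B1}\\
\dv\big(G^{n-2}L\big)&=(n-2)G^{n-2}(2\xi+t).\label{B2}
\end{align}
\end{lem}

The computation is given in Appendix \ref{app}. Related pointwise inequalities for the $p$-Laplacian have been used in regularity theory \cite{BCDM,Sar,GMM}. The positive term in \eqref{B1} does not control $\gamma$; for $u=\log|x|$ it vanishes identically. What matters for us is that it controls exactly the vector $\xi$ that appears in \eqref{B2}.

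The next lemma lets us integrate by parts across the critical set of $u$.

\begin{lem}\label{testing}
Let $b\geq0$ and $\Theta$ be measurable functions and $Z$ a measurable vector field on $\Omega$, all bounded on $\Omega\cap Q$ for each compact $Q\subset\Mo$. Suppose that $Y=b(L\gamma+Z)$ has $\dv Y\in L^1_{loc}(\Omega)$ and
$$
\dv Y\geq b\big(\alpha|\gamma|^2+\Theta\big)
$$
for a constant $\alpha>0$. Then every Lipschitz function $w$ with compact support in $\Mo$ satisfies
$$
\int_\Omega b\Big(\frac\alpha2|\gamma|^2+\Theta\Big)w^2\leq\int_\Omega b\Big(\frac{2n^2}{\alpha}|\nabla w|^2+2|Z||w||\nabla w|\Big).
$$
\end{lem}

\begin{proof}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $\chi_\delta=\chi(G/\delta)$. The function $\chi_\delta w^2$ is bounded, lies in $W^{1,2}$ and has compact support in $\Omega$. By (P),
$$
\int\chi_\delta w^2\dv Y=-2\int\chi_\delta\,w\,Y\cdot\nabla w-\int w^2\,\frac G\delta\,\chi'\Big(\frac G\delta\Big)\,Y\cdot\gamma .
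$$
We have $Y\cdot\gamma\geq b(|\gamma|^2-|Z||\gamma|)\geq-\frac14b|Z|^2$. So the last term, including its sign, is at most $C\int_{\{\delta\leq G\leq2\delta\}}b|Z|^2w^2$. This tends to zero with $\delta$ by dominated convergence. For the other term we use
$$
2|w||Y||\nabla w|\leq b\Big(\frac\alpha2|\gamma|^2w^2+\frac{2n^2}\alpha|\nabla w|^2+2|Z||w||\nabla w|\Big).
$$
The integral $\int\chi_\delta b|\gamma|^2w^2$ is finite, so it can be absorbed. Now let $\delta\to0$, using monotone convergence in the term with $|\gamma|^2$ and dominated convergence in the others.
\end{proof}

The following estimate is of a well-known type, cf.\ \cite{DF}. We include the proof because we need it on a curved domain and for a general right side.

\begin{prop}\label{ereg}
For every $\Lambda\geq1$ there is $\eps_*=\eps_*(\M,\Lambda)>0$ such that the following holds. If $u\in C^1(\Mo,\R^K)$ satisfies $|\Delta_nu|\leq\Lambda G^n$, and $x\in\Mo$ satisfies $e(x):=\int_{B_{\theta\rho(x)}(x)}G^n\leq\eps_*$, then
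$$
\rho(x)\,G(x)\leq C\,e(x)^{1/n}.
$$
\end{prop}

\begin{proof}
For $m\geq n$ let $Y=G^m(L\gamma-t)$. By \eqref{B1} and (P),
$$
G^{-m}\dv Y\geq(m-n+2)|\gamma|^2-m|\tau||\gamma|-|\tau|^2-C\geq|\gamma|^2-m^2|\tau|^2-C .
$$
Consider a ball $B_r(y)$ with $r\leq\theta\rho(y)$ on which $|\tau|\leq1/r$. For Lipschitz $w\geq0$ supported in this ball, Lemma \ref{testing} and (T) give
$$
\int|\nabla(G^{m/2}w)|^2\leq Cm^4\int G^m\big(|\nabla w|^2+r^{-2}w^2\big).
$$
The Sobolev inequality and Moser iteration along the exponents $m=n(\frac n{n-2})^j$ then yield
\begin{equation}\label{moser}
r\,G(y)\leq C_1\Big(\int_{B_r(y)}G^n\Big)^{1/n},\qquad C_1=C_1(\M).
\end{equation}

We finish with the usual point selection. Assume $G(x)>0$, let $R=\theta\rho(x)$, and let $y$ maximize $(R-\dist(x,y))G(y)$ over $\overline{B_R(x)}$. Put $r_1=\frac12(R-\dist(x,y))$. On $B_{r_1}(y)$ we have $G\leq2G(y)$, and hence $|\tau|\leq2\Lambda G(y)$. Since $r_1\leq R/2\leq\theta\rho(y)$, we may apply \eqref{moser} with $r=\min\{r_1,(2\Lambda G(y))^{-1}\}$. This gives $rG(y)\leq C_1e(x)^{1/n}$. If $C_1\eps_*^{1/n}<(2\Lambda)^{-1}$, it forces $r=r_1$. Therefore $R\,G(x)\leq2r_1G(y)\leq2C_1e(x)^{1/n}$.
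\end{proof}

\section{Gradient-weighted Hardy inequality on manifolds}\label{hardysec}

We keep the notation \eqref{tau} and \eqref{defs}, so that \eqref{kappa} reads $|\tau|\leq\kappa/\rho$. Fix a smooth function $d$ on $\M$ that is positive in $\Mo$ and equals $\rho$ near $\partial\M$. It is comparable to $\rho$ on all of $\M$. Put
$$
q=\frac1{8n},\qquad s=n-2+q,\qquad b=G^sd^{\,q}.
$$
In the next two lemmas, $w$ is a Lipschitz function with compact support in $\Mo$. We first prove Theorem \ref{hardy} up to an interior error term.

\begin{lem}\label{step1}
There are $\kappa_1\in(0,1]$ and $\rho_0>0$, depending only on $\M$, such that the following holds with $Q=\{\rho\geq\rho_0\}$. If $|\tau|\leq\kappa_1/\rho$, then
\begin{equation}\label{H1}
\int_\Omega b\big(|\gamma|^2+d^{-2}\big)w^2\leq C\int_\M b|\nabla w|^2+C\int_QG^sw^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\nu=\nabla d/d$ and $\eta=\frac1{2n}=4q$. On $\Omega$ consider the vector field
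$$
Y=(Gd)^q\,G^{n-2}\big(L\gamma-t-\eta L\nu\big).
$$
It has the form $b(L\gamma+Z)$ with $|Z|\leq C/d$. We have $\nabla\nu=d^{-1}\nabla^2d-\nu\otimes\nu$ and $\nabla\log(Gd)=\gamma+\nu$. Hence Lemma \ref{bochner} and (P) give
$$
b^{-1}\dv Y\geq\mathbf I+\mathbf{II}-n|\tau|\big(|\gamma|+|\nu|\big)-|\tau|^2-\frac Cd ,
$$
where
$$
\mathbf I=(n-2)|\xi|^2-2\eta(n-2)\,\xi\cdot\nu+\eta L(\nu,\nu),\qquad
\mathbf{II}=q\,L(\gamma+\nu,\gamma-\eta\nu).
$$
In $\mathbf I$ we complete the square in $\xi$. Since $|\nu|^2\leq L(\nu,\nu)$ and $(n-2)\eta\leq\frac12$,
$$
\mathbf I\geq\eta L(\nu,\nu)-(n-2)\eta^2|\nu|^2\geq2q\,L(\nu,\nu).
$$
The Cauchy--Schwarz inequality for $L$ gives
$$
\mathbf{II}=q\big(L(\gamma,\gamma)+(1-\eta)L(\gamma,\nu)-\eta L(\nu,\nu)\big)\geq\frac q2L(\gamma,\gamma)-qL(\nu,\nu).
$$
Thus $\mathbf I+\mathbf{II}\geq\frac q2|\gamma|^2+q|\nu|^2$, and by Young's inequality
$$
b^{-1}\dv Y\geq\frac q4|\gamma|^2+\frac q2|\nu|^2-C_2|\tau|^2-\frac{C_2}d,\qquad C_2=C_2(\M).
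$$
Choose $\kappa_1$ with $C_2\kappa_1^2\leq q/8$. Choose $\rho_0$ with $C_2\rho_0\leq q/8$ and so small that $d=\rho$ outside $Q$. Then $|\nu|=1/d$ outside $Q$, and on all of $\Omega$
$$
\dv Y\geq b\Big(\frac q4|\gamma|^2+\frac q4d^{-2}-C\mathbf 1_Q\Big).
$$
Apply Lemma \ref{testing}, and absorb the last term there by means of
$2|Z||w||\nabla w|\leq\frac q8d^{-2}w^2+C|\nabla w|^2$.
\end{proof}

The weight varies with $u$ and may vanish, so the last term of \eqref{H1} cannot be removed by the usual compactness argument. Instead we test the equation with a bounded function of $u-a$, for $a\in\R^K$. This is a scale-invariant variant of the test function $(u-a)w^2$ familiar from the theory of maps with small range.

\begin{lem}\label{step2}
There is $\kappa_2\in(0,\kappa_1]$, depending only on $\M$, such that if $|\tau|\leq\kappa_2/\rho$, then
$$
\int_QG^sw^2\leq C\int_\M b|\nabla w|^2 .
$$
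\end{lem}

\begin{proof}
Let $|\tau|\leq\kappa/\rho$ with $\kappa\leq\kappa_1$. The constants below do not depend on $\kappa$. We may assume that the left side is positive, and after replacing $w$ by a multiple of $|w|$, that
$$
w\geq0,\qquad\int_QG^sw^2=1 .
$$
Put $\delta^2=\int_\M b|\nabla w|^2$. We must bound $\delta$ from below, so we may assume $\delta\leq1$. Define
$$
\omega=w^{2/s},\qquad h=\omega G,\qquad V=b^{1/2}w=(h^sd^{\,q})^{1/2}.
$$
Let $\mu=|\nabla w|/w$ on $\{w>0\}$, and $\mu=0$ elsewhere.

\smallskip
\emph{Step 1: integral bounds.} By \eqref{H1},
\begin{equation}\label{Vbounds}
\int_\Omega V^2\big(|\gamma|^2+d^{-2}\big)\leq C,\qquad\int_\M V^2\mu^2\leq\delta^2 .
\end{equation}
On $\{V>0\}$ we have $|\nabla V|\leq CV(|\gamma|+d^{-1}+\mu)$. By (T) and the Sobolev inequality, $\int V^{2n/(n-2)}\leq C$.

Let $\beta=q(n-1)/s\in(0,1)$, so that $1-\beta=(n-2)(1-q)/s$. Comparing the exponents of $h$ and of $d$, we find
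$$
h^{n-q}d^{-q}=\big(V^2d^{-2}\big)^{\beta}\big(V^{\frac{2n}{n-2}}\big)^{1-\beta}.
$$
H\"older's inequality gives
\begin{equation}\label{hbound}
\int_\M h^{n-q}d^{-q}\leq C .
\end{equation}
Since $h^{n-1}=V\,(h^{n-q}d^{-q})^{1/2}$, it follows from \eqref{Vbounds} and \eqref{hbound} that
\begin{equation}\label{hbound2}
\int_\M h^{n-1}\mu\leq C\delta,\qquad\int_\M\frac{h^{n-1}}{\rho}\leq C .
\end{equation}

\smallskip
\emph{Step 2: the equation.} Write $\langle z\rangle=(1+|z|^2)^{1/2}$ and $\Psi(z)=z/\langle z\rangle$ for $z\in\R^K$. Then $|\Psi|\leq1$, $|D\Psi(z)z|\leq1$ and $D\Psi(z)\geq\langle z\rangle^{-3}I$. For $a\in\R^K$ put
$$
U_a=\omega\,(u-a),\qquad\phi=\omega^{n-1}\Psi(U_a).
$$
On $\{w>0\}$,
$$
\nabla_i\phi=\omega^nD\Psi(U_a)\nabla_iu+\frac2s\,\omega^{n-1}\frac{\nabla_iw}{w}\Big((n-1)\Psi(U_a)+D\Psi(U_a)U_a\Big).
$$
This is bounded because $2(n-1)/s>1$. As $\phi$ is continuous and vanishes on $\{w=0\}$, it is Lipschitz with compact support in $\Mo$. We test \eqref{tau} with $\phi$ and use \eqref{hbound2}. For every $a\in\R^K$ this gives
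\begin{equation}\label{small}
\int_\M h^n\langle U_a\rangle^{-3}\leq C\int_\M h^{n-1}\mu+\kappa\int_\M\frac{h^{n-1}}\rho\leq C(\delta+\kappa).
\end{equation}

\smallskip
\emph{Step 3: averaging over $a=u(y)$.} For $y\in Q$ let $F_y=h^s\langle U_{u(y)}\rangle^{-3}$. This function is continuous, and $F_y(y)=h(y)^s$. Since $s<n$, H\"older's inequality and \eqref{small} give
\begin{equation}\label{Fint}
\int_\M F_y\leq C(\delta+\kappa)^{s/n}.
\end{equation}
On $\{h>0\}$ we have $|\nabla U_a|\leq h+\frac2s|U_a|\mu$, and therefore
$$
|\nabla F_y|\leq CJ,\qquad J:=h^s\big(|\gamma|+\mu+h\big).
$$
Set $J=0$ on $\{h=0\}$. Note that $J$ does not depend on $y$.

On $Q'=\{\rho\geq\rho_0/2\}$ we have $h^s\leq CV^2$. Moreover $h^{s+1}\leq1+h^{n-q}$, because $s+1\leq n-q$. So \eqref{Vbounds} and \eqref{hbound} give $\int_{Q'}J\leq C$. By (T), $F_y$ is of class $W^{1,1}$ in the interior of $Q'$.

Let $r\leq\theta\rho_0$, so that $B_r(y)\subset Q'$. We compare the continuous function $F_y$ at the center of $B_r(y)$ with its mean value. The standard potential estimate, obtained by integrating along rays, gives
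$$
h(y)^s=F_y(y)\leq\frac C{r^n}\int_{B_r(y)}F_y+C\int_{B_r(y)}\frac{J(x)}{\dist(x,y)^{n-1}}\,dv_g(x).
$$
Integrate over $y\in Q$, and recall that $\int_Qh^s=1$. By \eqref{Fint} and Fubini's theorem,
$$
1\leq C_3\,r^{-n}(\delta+\kappa)^{s/n}+C_3\,r,\qquad C_3=C_3(\M).
$$
Take $r=\min\{\theta\rho_0,(2C_3)^{-1}\}$. Then $\delta+\kappa\geq c_0$ for some $c_0=c_0(\M)>0$. With $\kappa_2=\min\{\kappa_1,c_0/2\}$ we conclude that $\delta\geq c_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
Take $\kappa=\kappa_2$, combine Lemmas \ref{step1} and \ref{step2}, and use that $d$ and $\rho$ are comparable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poincare}]
If $\eps_1\leq\eps_*$, Proposition \ref{ereg} gives
$$
\lambda:=\sup_{\Mo}\rho\,G\leq C\,E(u)^{1/n}.
$$
Choose $\eps_1$ so small that this implies $\Lambda\lambda\leq\kappa$. Then \eqref{kappa} holds. For $w\in C_c^\infty(\Mo,\R^K)$, apply Theorem \ref{hardy} to each component:
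$$
\int_\M G^n|w|^2\leq\lambda^{2-q}\int_\M G^s\rho^{q-2}|w|^2\leq C\lambda^{2-q}\int_\M G^s\rho^q|\nabla w|^2\leq C\lambda^2\int_\M G^{n-2}|\nabla w|^2 .
$$
Since $G\in L^n$, the last integral is continuous on $W^{1,n}_0$. The general case follows by density and Fatou's lemma.
\end{proof}

\begin{rmk}\label{testfn}
For $u$ as in Theorem \ref{poincare}, the Cauchy--Schwarz inequality and \eqref{poinc} bound $\int|\nabla u|^n|w|$ by a multiple of $\|\nabla w\|_{L^n}$. So, by density,
$$
\int_\M|\nabla u|^{n-2}\langle\nabla u,\nabla w\rangle=-\int_\M\langle\Delta_nu,w\rangle\quad\text{for all }w\in W^{1,n}_0(\M,\R^K).
$$
\end{rmk}

\section{Proof of the main results}

Constants may now also depend on $\N$ or on $\Lambda$. For vectors $p,p'$ in a Euclidean space,
\begin{equation}\label{elem1}
|p'|^n-|p|^n-n|p|^{n-2}\langle p,p'-p\rangle\geq c_n(|p|+|p'|)^{n-2}|p'-p|^2
\end{equation}
with $c_n>0$ depending only on $n$. Indeed, by Taylor's formula the left side is at least
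$$
n|p'-p|^2\int_0^1(1-\sigma)\,|(1-\sigma)p+\sigma p'|^{n-2}\,d\sigma .
$$
The integral has a positive minimum over the pairs $p,p'$ in a plane with $|p|+|p'|=1$, and \eqref{elem1} follows by homogeneity. Adding \eqref{elem1} to the same inequality with $p$ and $p'$ exchanged, we get
\begin{equation}\label{elem2}
\big\langle|p'|^{n-2}p'-|p|^{n-2}p,\;p'-p\big\rangle\geq\frac{2c_n}{n}(|p|+|p'|)^{n-2}|p'-p|^2 .
\end{equation}

Since $\N$ is smooth and closed, for $y,y'\in\N$ the component of $y'-y$ normal to $T_y\N$ has length at most $C|y'-y|^2$. The right side of \eqref{EL} is normal to $T_u\N$. So an $n$-harmonic map $u$ and any map $v$ into $\N$ satisfy
\begin{equation}\label{normal}
|\Delta_nu|\leq C|\nabla u|^n,\qquad|\langle\Delta_nu,v-u\rangle|\leq C|\nabla u|^n|v-u|^2\quad\text{a.e.}
\end{equation}
In particular, Theorem \ref{poincare} and Remark \ref{testfn} apply to $n$-harmonic maps of small energy.

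\begin{proof}[Proof of Theorem \ref{convexity}]
Let $w=v-u\in W^{1,n}_0$ and $\Gamma=|\nabla u|+|\nabla v|$. By \eqref{elem1}, Remark \ref{testfn}, \eqref{normal} and Theorem \ref{poincare},
\begin{align*}
E(v)-E(u)&\geq c_n\int_\M\Gamma^{n-2}|\nabla w|^2-n\int_\M\langle\Delta_nu,w\rangle\\
&\geq c_n\int_\M\Gamma^{n-2}|\nabla w|^2-C\int_\M|\nabla u|^n|w|^2\\
&\geq\big(c_n-C\eps_0^{2/n}\big)\int_\M\Gamma^{n-2}|\nabla w|^2 .
\end{align*}
For small $\eps_0$ this is \eqref{convineq} with $c=c_n/2$. The last assertion follows from $|\nabla w|\leq\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{systems}]
Define $w$ and $\Gamma$ as above, and let $D=\int_\M\Gamma^{n-2}|\nabla w|^2<\infty$. Theorem \ref{poincare}, applied to both $u$ and $v$, gives $\int\Gamma^n|w|^2\leq C\eps_2^{2/n}D$. Test both equations with $w$, as Remark \ref{testfn} permits, and subtract. By \eqref{elem2}, \eqref{structure} and the Cauchy--Schwarz inequality,
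$$
\frac{2c_n}nD\leq\Lambda\int_\M\Gamma^n|w|^2+\Lambda\int_\M\Gamma^{n-1}|w||\nabla w|\leq C\big(\eps_2^{2/n}+\eps_2^{1/n}\big)D .
$$
For small $\eps_2$ we get $D=0$. Hence $\nabla w=0$, and so $w=0$.
\end{proof}

For the continuity of the replacement we need to know that the energy of a solution can concentrate only where the energy of its boundary datum does. In the following lemma, $\psi$ need not vanish on $\partial\M$.

\begin{lem}\label{cacc}
If $\eps_0$ is small enough and $u,v$ are as in Theorem \ref{convexity}, then every bounded nonnegative $\psi\in W^{1,n}(\M)$ satisfies
$$
\int_\M\psi^n|\nabla u|^n\leq C\int_\M\big(\psi^n|\nabla v|^n+|\nabla\psi|^n\big).
$$
\end{lem}

\begin{proof}
Let $G=|\nabla u|$ and $w=u-v$, so that $|w|\leq C$. Test \eqref{EL} with $\psi^nw$ and use \eqref{normal}:
$$
\int_\M\psi^nG^n\leq\int_\M\psi^nG^{n-1}|\nabla v|+C\int_\M\psi^{n-1}G^{n-1}|\nabla\psi|+C\int_\M G^n|\psi^{n/2}w|^2 .
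$$
Since $\psi^{n/2}w\in W^{1,n}_0$, Theorem \ref{poincare} bounds the last term by
$$
C\eps_0^{2/n}\int_\M G^{n-2}\big(\psi^nG^2+\psi^n|\nabla v|^2+\psi^{n-2}|\nabla\psi|^2\big).
$$
Apply Young's inequality and absorb the multiples of $\int\psi^nG^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{replacement}]
Given $v\in\mathcal A$, the direct method produces a minimizer $u$ of $E$ with the trace of $v$. Then $u\in\mathcal A$, and $u$ is $C^1$ in $\Mo$ by \cite{HL,Luc}. So $u$ is $n$-harmonic, and it is unique by Corollary \ref{unique}. This defines $\mathcal H(v)$.

\smallskip
\emph{Continuity in $W^{1,n}$.} Let $v_k\to v$ in $\mathcal A$, and put
$$
u_k=\mathcal H(v_k),\quad u=\mathcal H(v),\quad\zeta_k=v_k-v,\quad w_k=u_k-u-\zeta_k\in W^{1,n}_0 .
$$
Let $\Gamma_k=|\nabla u_k|+|\nabla u|$ and $D_k=\int_\M\Gamma_k^{n-2}|\nabla u_k-\nabla u|^2$. Test the equations for $u_k$ and $u$ with $w_k$ and subtract. By \eqref{elem2} and \eqref{normal},
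$$
D_k\leq C\int_\M\Gamma_k^{n-1}|\nabla\zeta_k|+C\int_\M\Gamma_k^n\big(|u_k-u|^2+|\zeta_k|\big).
$$
Here $|u_k-u|^2\leq2|w_k|^2+C|\zeta_k|$. Theorem \ref{poincare}, applied to $u_k$ and to $u$, gives
$$
\int_\M\Gamma_k^n|w_k|^2\leq C\eps_0^{2/n}\Big(D_k+\int_\M\Gamma_k^{n-2}|\nabla\zeta_k|^2\Big).
$$
The functions $\Gamma_k$ and $\nabla\zeta_k$ are bounded in $L^n$. So for small $\eps_0$, H\"older's inequality yields
$$
D_k\leq C\|\nabla\zeta_k\|_{L^n}+C\Big(\int_\M\Gamma_k^n|\zeta_k|^n\Big)^{1/n}.
$$
Now apply Lemma \ref{cacc} with $\psi=|\zeta_k|$ to the pairs $(u_k,v_k)$ and $(u,v)$. Since $|\zeta_k|\leq C$ and $|\nabla v_k|\leq|\nabla v|+|\nabla\zeta_k|$,
$$
\int_\M\Gamma_k^n|\zeta_k|^n\leq C\int_\M|\zeta_k|^n|\nabla v|^n+C\int_\M|\nabla\zeta_k|^n .
$$
The right side tends to zero, the first term by dominated convergence. Hence $D_k\to0$ and $\nabla u_k\to\nabla u$ in $L^n$. The Poincar\'e inequality for $w_k$ then gives $u_k\to u$ in $W^{1,n}$.

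\smallskip
\emph{Continuity in $C^0$.} Suppose that $v$ is continuous on $\M$, and let $u=\mathcal H(v)$. For $x\in\Mo$ near $\partial\M$, put $B=B_{\theta\rho(x)}(x)$ and $\Sigma=\{\rho<2\rho(x)\}$. For every $y\in B$ the ball $B_{\theta\rho(y)}(y)$ lies in $\Sigma$. So Proposition \ref{ereg} gives $\osc_Bu\leq C\|\nabla u\|_{L^n(\Sigma)}$. The map $u-v$ has zero trace, and the Poincar\'e inequality in the collar $\Sigma$ gives
$$
\frac1{|B|}\int_B|u-v|^n\leq\frac{C}{\rho(x)^n}\int_\Sigma|u-v|^n\leq C\int_\Sigma|\nabla u-\nabla v|^n .
$$
Consequently
\begin{equation}\label{bdry}
|u(x)-v(x)|\leq C\|\nabla u\|_{L^n(\Sigma)}+C\|\nabla v\|_{L^n(\Sigma)}+\osc_Bv .
\end{equation}
The right side tends to zero with $\rho(x)$, so $u$ is continuous on $\M$.

Finally, let $v_k\to v$ in $C^0\cap W^{1,n}$. Then the $v_k$ are equicontinuous, and by the previous step $|\nabla u_k|^n$ and $|\nabla v_k|^n$ are equi-integrable. By \eqref{bdry}, $|u_k(x)-v_k(x)|\to0$ as $\rho(x)\to0$, uniformly in $k$. On compact subsets of $\Mo$ the gradients $\nabla u_k$ are uniformly bounded by Proposition \ref{ereg}, so there $u_k\to u$ uniformly. Together, these two facts give $u_k\to u$ uniformly on $\M$.
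\end{proof}

\appendix

\section{The Bochner inequality for the $n$-Laplacian}\label{app}

We prove Lemma \ref{bochner}. Subscripts on $u$ denote covariant derivatives in an orthonormal frame, and repeated indices are summed.

We first check that $u\in W^{2,2}_{loc}(\Omega)$. In coordinates near $x_0\in\Omega$, \eqref{tau} has the form $\partial_i\big(\Phi_{p_i}(x,Du)\big)\in L^\infty$, where $\Phi(x,p)=\frac1n|p|_{g(x)}^n\sqrt{\det g(x)}$. The function $\Phi$ is smooth, and uniformly convex in $p$, for $x$ near $x_0$ and $p$ in a small ball around $Du(x_0)\neq0$. By continuity, $Du$ stays in that ball near $x_0$. The difference quotient method for uniformly elliptic systems therefore applies, and gives $u\in W^{2,2}$ near $x_0$. In particular $G$, its powers and $S$ lie in $W^{1,2}_{loc}\cap C^0(\Omega)$.

Put $z=G^{-1}\gamma_iu_i\in\R^K$. Then
\begin{equation}\label{A1}
\langle u_{ij},u_j\rangle=G^2\gamma_i,\qquad|z|^2=S(\gamma,\gamma),\qquad t\cdot\gamma=\langle\tau,z\rangle .
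\end{equation}
Expanding the divergence in \eqref{tau}, we get
\begin{equation}\label{A2}
G^{-1}\Delta u=\tau-(n-2)z\quad\text{a.e.\ in }\Omega .
\end{equation}

\begin{proof}[Proof of \eqref{B1}]
Let $X=L\gamma-t$. By \eqref{A1} and \eqref{A2},
$$
G^2X_i=\langle u_{ij},u_j\rangle-\langle\Delta u,u_i\rangle .
$$
For a smooth map, Bochner's formula says that the divergence of the right side equals $|\nabla^2u|^2-|\Delta u|^2+{\rm Ric}_{ij}\langle u_i,u_j\rangle$. This expression and the vector field itself converge in $L^1_{loc}$ under $W^{2,2}_{loc}$ approximation. So the formula holds for our $u$ in the sense of distributions on $\Omega$. Multiply by $G^{n-4}$ and use (P):
\begin{equation}\label{A3}
\begin{aligned}
G^{2-n}\dv(G^{n-2}X)={}&\frac{|\nabla^2u|^2}{G^2}-|\tau-(n-2)z|^2+{\rm Ric}_{ij}S_{ij}\\
&+(n-4)\big(|\gamma|^2+(n-2)|z|^2-\langle\tau,z\rangle\big).
\end{aligned}
\end{equation}
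To bound the Hessian from below, consider $W_{ij}=G^{-1}(u_{ij}-\gamma_iu_j-\gamma_ju_i)$. By \eqref{A1} and \eqref{A2},
$$
|W|^2=\frac{|\nabla^2u|^2}{G^2}-2|\gamma|^2+2|z|^2,\qquad W_{ii}=\tau-nz .
$$
Since $\dim\M=n$, we have $|W|^2\geq\frac1n|\tau-nz|^2\geq n|z|^2-2\langle\tau,z\rangle$. Therefore
$$
\frac{|\nabla^2u|^2}{G^2}\geq2|\gamma|^2+(n-2)|z|^2-2\langle\tau,z\rangle .
$$
Insert this in \eqref{A3}. The coefficient of $|\gamma|^2$ becomes $n-2$. The coefficient of $|z|^2$ becomes $(n-2)\big(1-(n-2)+(n-4)\big)=-(n-2)$. The coefficient of $\langle\tau,z\rangle$ becomes $-2+2(n-2)-(n-4)=n-2$. Hence
$$
G^{2-n}\dv(G^{n-2}X)\geq(n-2)\big(|\gamma|^2-|z|^2\big)+(n-2)\langle\tau,z\rangle-|\tau|^2+{\rm Ric}_{ij}S_{ij}.
$$
Because $0\leq S\leq I$, we have $|z|\leq|\gamma|$, $|{\rm Ric}_{ij}S_{ij}|\leq C$ and
$$
|\gamma|^2-|z|^2=(I-S)(\gamma,\gamma)\geq|(I-S)\gamma|^2=|\xi|^2 .
$$
This proves \eqref{B1}.
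\end{proof}

\begin{proof}[Proof of \eqref{B2}]
Write $G^{n-2}S_{ij}=G^{-2}\langle G^{n-2}u_i,u_j\rangle$. By \eqref{tau} and \eqref{A1},
\begin{align*}
\nabla_i\big(G^{n-2}S_{ij}\big)&=-2G^{n-2}S_{ij}\gamma_i+G^{-2}\langle\Delta_nu,u_j\rangle+G^{n-4}\langle u_i,u_{ij}\rangle\\
&=G^{n-2}\big(\gamma-2S\gamma+t\big)_j .
\end{align*}
Multiply by $n-2$ and add $\nabla_jG^{n-2}=(n-2)G^{n-2}\gamma_j$. The result is \eqref{B2}.
\end{proof}

\end{document}
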